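\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{Definition}[para]{Definition}
\newtheorem{Lemma}[para]{Lemma}
\newtheorem{Proposition}[para]{Proposition}
\newtheorem{Theorem}[para]{Theorem}
\newtheorem{Corollary}[para]{Corollary}
\newtheorem{Question}[para]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}

\title{A Hilbert Space Without a Basis: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note concerns the theorem of Blackadar, Farah, and Karagila
\cite[Theorem~6.2.3]{BFK} which turns a certain amorphous set of pairs into an
infinite-dimensional Hilbert space with no orthonormal basis, and indeed with no
infinite orthonormal set. We do two things:

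(1) We prove the whole theorem using only Bessel's inequality and
finite-dimensional linear algebra. The idea is to add up \emph{all} the vectors of
an orthonormal set, coordinate by coordinate. The sum turns out to have finite
support, and its squared norm bounds the size of the set.

(2) We observe that the argument asks much less of the pairs than was assumed
in \cite{BFK}. In particular, it applies to Russell's socks.

The only earlier proof of the theorem known to us is the original one; the later
papers \cite{FM} and \cite{BF} quote the result from \cite{BFK}. That proof develops
properties of Cohen-finite sets, cuts an orthonormal set into finite blocks by a
back-and-forth lemma \cite[5.4.2]{BFK}, and uses strong amorphousness to reduce the
blocks to singletons. A separate analysis of orbits rules out an injection. We
need none of these steps. We do keep from \cite{BFK} the space itself, the use of a
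half-plane to choose between $\lambda$ and $-\lambda$, and the use of Bessel's
inequality on the level sets of a coordinate. Summing the coordinates of a vector
also occurs there, for another purpose \cite[6.0.6]{BFK}.

Spaces of this kind are older. Brunner \cite{Br} described a permutation model with
a Hilbert space in which all orthonormal sets are finite. For Russell's socks the
finiteness statement is asserted by Brunner, Svozil, and Baaz \cite{BSB}, although
\cite[6.1.2]{BFK} questions the proof and leaves the statement unsettled. We also
recall the case of countably many pairs from Fremlin's exercises
\cite[561Y(i)]{Fr}, whose wording we have not checked. We claim no priority for that
case.

\smallskip
{\bf Caution:} Everything below takes place in ZF. Apart from finitely many choices
at a time, every selection is made by an explicit rule.

\subsection*{Brief Summary}
Section~\ref{S.Odd} contains the one lemma we need. In Section~\ref{S.Bases} we
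carry out the summation and prove the theorem (\ref{T.main}), which completes~(1).
Section~\ref{S.Flavors} treats (2), and Section~\ref{S.Problems} records a problem.

\section{Pairs and Odd Functions}\label{S.Odd}

\begin{para}
For a set $X$, let $\ell^2(X)$ be the space of square-summable functions
$X\to\bbC$, with $\langle\eta,\zeta\rangle=\sum_x\eta(x)\overline{\zeta(x)}$. Let
$\xi_x$ be the indicator function of $\{x\}$. If $\cB$ is an orthonormal set and
$\eta$ is a vector, Bessel's inequality says that
\[
\sum_{b\in\cB}|\langle\eta,b\rangle|^2\leq\|\eta\|^2 .
\]
This is a statement about finite subsets of $\cB$, so it needs no Choice. As in
\cite{BFK}, a \emph{basis} is an orthonormal set with dense linear
span.\footnote{Closed subspaces of $\ell^2(X)$ are Hilbert spaces in the sense of
\cite{BFK}: a decreasing sequence of nonempty closed sets with diameters tending to
$0$ has a common point \cite[3.0.4]{BFK}. This justifies the terminology, but no
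proof below uses it.}
\end{para}

\begin{Definition}
Throughout, $X=\bigsqcup_{z\in Z}X_z$ is a set partitioned into two-element sets,
called \emph{pairs}, and $x'$ is the other member of the pair containing~$x$. A
\emph{partial selector} is a subset of $X$ with at most one point in each pair. A
function $\eta\colon X\to\bbC$, square-summable or not, is \emph{even} if
$\eta(x')=\eta(x)$ for all $x$, and \emph{odd} if $\eta(x')=-\eta(x)$ for all $x$.
\end{Definition}

\begin{Lemma}\label{L.support}
Suppose that every partial selector is finite. If $(\eta_n)$ is a sequence of odd
functions, then all the $\eta_n$ vanish outside one finite set. In particular, every
odd function has finite support.
\end{Lemma}

\begin{proof}
Let $F$ be the union of the supports. For $x\in F$ let $\lambda(x)$ be the first
nonzero term of the sequence $(\eta_n(x))$. Then $x'\in F$ and
$\lambda(x')=-\lambda(x)$, so $\{x\in F: 0\leq\arg\lambda(x)<\pi\}$ contains exactly
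one point of each pair in $F$. This is a partial selector, so it is finite, and hence
so is $F$.
\end{proof}

\section{Orthonormal Sets and Bases}\label{S.Bases}

\begin{Proposition}\label{P.sum}
Suppose that every partial selector is finite. Then every orthonormal set $\cB$ of
odd vectors in $\ell^2(X)$ is finite.
\end{Proposition}

\begin{proof}
Fix $x\in X$. By Bessel's inequality for $\xi_x$, the disjoint sets
\[
\cB_n=\{b\in\cB: \tfrac1{n+1}<|b(x)|\leq\tfrac1n\}\qquad(n\geq1)
\]
are finite. The vectors $\eta_n=\sum_{b\in\cB_n}b$ are odd and mutually orthogonal,
with $\|\eta_n\|^2=|\cB_n|$. By \ref{L.support} they lie in a finite-dimensional
space, so only finitely many $\cB_n$ are nonempty. Thus only finitely many $b\in\cB$
are nonzero at $x$.

We can therefore define an odd function $s$ on $X$ by
\[
s(x)=\sum_{b\in\cB}b(x).
\]
By \ref{L.support}, $s$ has finite support, so $s\in\ell^2(X)$. Each $c\in\cB$ also
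has finite support, so the following double sum has only finitely many nonzero terms:
\[
\langle s,c\rangle=\sum_{x\in X}\sum_{b\in\cB}b(x)\overline{c(x)}
=\sum_{b\in\cB}\langle b,c\rangle=1 .
\]
Bessel's inequality for $s$ now shows that $\cB$ has at most $\|s\|^2$ elements.
\end{proof}

\begin{Definition}
An infinite set is \emph{amorphous} if each of its subsets is finite or cofinite. It
is \emph{strongly amorphous} if, in addition, each of its partitions has only
finitely many cells with more than one element.
\end{Definition}

The next statement is \cite[Theorem~6.2.3]{BFK}. That its hypothesis is consistent
with ZF is a separate result, due to Truss \cite[Theorem~6.3]{Tr}.

\begin{Theorem}\label{T.main}
Suppose that $X=\bigsqcup_{z\in Z}X_z$ is amorphous, each $X_z$ has two elements,
and $Z$ is strongly amorphous. Let $\cY$ be the space of even vectors in $\ell^2(X)$.
Then:
\begin{enumerate}
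\item[(i)] $\cY$ is closed and isometrically isomorphic to $\ell^2(Z)$, but $Z$ does
not inject into $X$.
\item[(ii)] $\cY^\perp$ has no basis.
\item[(iii)] Every orthonormal set in $\cY^\perp$ is finite.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The space $\cY$ is closed because evaluations are continuous. Setting
$(J\zeta)(x)=2^{-1/2}\zeta(z)$ for $x\in X_z$ defines a linear isometry $J$ of
$\ell^2(Z)$ onto $\cY$. (So $\cY$ is the closed span of the vectors
$\xi_x+\xi_{x'}$, which is the subspace used in \cite{BFK}.)

If $f\colon Z\to X$ is injective, its range is infinite, hence cofinite, and so
includes infinitely many pairs. The nonempty sets $f^{-1}[X_z]$ then form a partition
of $Z$ with infinitely many two-element cells, a contradiction.

(iii) A partial selector $S$ is disjoint from the equipotent set $\{x':x\in S\}$, so
it is finite because $X$ is amorphous. Every vector in $\cY^\perp$ is orthogonal to
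all $\xi_x+\xi_{x'}$, hence odd. Apply \ref{P.sum}.

(ii) Let $\cB\subseteq\cY^\perp$ be orthonormal. By (iii) and \ref{L.support}, its
members all vanish outside a finite set, hence on some pair $\{x,x'\}$. Then
$\xi_x-\xi_{x'}$ is a nonzero vector of $\cY^\perp$ orthogonal to $\cB$, so $\cB$ is
not a basis.
\end{proof}

\section{Other Flavors of Pairs}\label{S.Flavors}

Nothing in this section is needed for \ref{T.main}. We continue to write $\cY$ for the
even vectors in $\ell^2(X)$. The hypothesis of \ref{P.sum} is exactly the right one:

\begin{Corollary}\label{C.iff}
For any set $X$ partitioned into pairs, $\cY^\perp$ contains an infinite orthonormal
set if and only if there is an infinite partial selector. If $X$ is infinite and all
partial selectors are finite, then $\cY^\perp$ has no basis.
\end{Corollary}

\begin{proof}
If $S$ is a partial selector, the vectors $2^{-1/2}(\xi_x-\xi_{x'})$, for $x\in S$,
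are orthonormal and lie in $\cY^\perp$. The rest is the proof of
\ref{T.main}(ii) and (iii), where the hypotheses served only to make $X$ infinite and
all partial selectors finite.
\end{proof}

\subsection*{Russell Sets}
A \emph{Russell set} is the union of an infinite sequence of disjoint pairs which has
no countably infinite subset. Such sets exist in Cohen's second model
\cite[\S5.4]{Je}. An infinite partial selector would be enumerated by the indices of
the pairs it meets, so there is none. Thus \ref{C.iff} gives the statement left
unsettled in \cite[6.1.2]{BFK}:

\begin{Corollary}\label{C.Russell}
If $X$ is a Russell set, then $\cY^\perp$ has no basis and contains no infinite
orthonormal set. \qed
\end{Corollary}

\subsection*{Amorphous Sets}
The assumption on $Z$ in \ref{T.main} was used only to exclude an injection. At the
cost of a few more lines, it can be dropped.

\begin{Proposition}
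All the conclusions of \ref{T.main} hold for every amorphous set $X$ partitioned into
pairs.
\end{Proposition}

\begin{proof}
Suppose that $f\colon Z\to X$ is injective, and put $h(x)=f(z)$ for $x\in X_z$. The
nonempty fibers of $h\colon X\to X$ are exactly the pairs. Since $h$ is injective on
its set $C$ of periodic points, $C$ is a partial selector, hence finite.

Every forward orbit of $h$ is finite, since otherwise its even and odd terms would
form disjoint infinite subsets of $X$. So for each $x$ there is a least $d(x)\in\N$
with $h^{d(x)}(x)\in C$. The range of $d$ is finite, since otherwise we could split it
into two infinite sets and take preimages. Hence $h^m[X]\subseteq C$ for some $m$, and
$X$ has at most $2^m|C|$ elements, a contradiction.
\end{proof}

\section{Problems}\label{S.Problems}

Farah and Marshall-Milne \cite[\S5]{FM} raise the following question.
Corollary~\ref{C.Russell} gives a positive answer when there is a Russell set, but we
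do not settle it in general.

\begin{Question}
Suppose that some countable union of finite sets is not countable. Must there be a
Hilbert space without a basis?
\end{Question}

\begin{thebibliography}{BFK24}

\bibitem[BF26]{BF}
B.~Blackadar and I.~Farah, \emph{Set-theoretic absoluteness for analysts and separable
$\mathrm{C}^*$-algebras without Choice}, arXiv:2602.15812 (2026).

\bibitem[BFK24]{BFK}
B.~Blackadar, I.~Farah, and A.~Karagila, \emph{Hilbert spaces without the Countable
Axiom of Choice}, M\"unster J. Math. (2024); arXiv:2304.09602. Item numbers refer to
the arXiv version.

\bibitem[Bru83]{Br}
N.~Brunner, \emph{Sequential compactness and the axiom of choice}, Notre Dame J. Formal
Logic \textbf{24} (1983), 89--92.

\bibitem[BSB96]{BSB}
N.~Brunner, K.~Svozil, and M.~Baaz, \emph{The axiom of choice in quantum theory}, Math.
Logic Quart. \textbf{42} (1996), 319--340.

\bibitem[FM23]{FM}
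I.~Farah and J.~Marshall-Milne, \emph{Chain conditions and the Axiom of Choice},
arXiv:2308.11826 (2023).

\bibitem[Fre08]{Fr}
D.~H. Fremlin, \emph{Measure Theory}, Vol.~5, Torres Fremlin, Colchester, 2008.

\bibitem[Jec73]{Je}
T.~Jech, \emph{The Axiom of Choice}, North-Holland, Amsterdam, 1973.

\bibitem[Tru95]{Tr}
J.~K. Truss, \emph{The structure of amorphous sets}, Ann. Pure Appl. Logic \textbf{73}
(1995), 191--233.

\end{thebibliography}
\end{document}
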